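# Extremes of Convergent Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among many trajectories carried by one chaotic random flow, a few are far more stable than the Lyapunov exponent $\lambda$ suggests. Pradas, Pumir, Huber and Wilkinson estimated the smallest finite-time Lyapunov exponent $z_{\min}$ of $M$ trajectories by treating them as independent, and had to replace $M$ by a fitted number to match their simulations. Here the dependent problem is solved, for both their random map and their model of inertial particles. We prove that $\lambda-z_{\min}\sim\sigma\sqrt{2\Gamma\ln M/t}$ whenever $1\ll\ln M\ll t$. The effective number of trajectories is therefore $M^\Gamma$. The exponent $\Gamma$ is an average over the motion of a pair of trajectories, and lies strictly between 0 and 1. For $\ln M\le t^{1-\eta}$ we also find the limiting distributions. Gumbel's law holds within one realisation of the flow, but the ensemble distribution is Gaussian, and is wider by a factor of order $\sqrt{\ln M}$. For the map, $\Gamma$ vanishes linearly at the onset of chaos.

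## I. Introduction

A positive Lyapunov exponent fixes the rate at which typical neighbouring trajectories separate. It says little about the most stable member of a large family, which may resist the 'butterfly effect' for many Lyapunov times. Pradas, Pumir, Huber and Wilkinson [1] called this phenomenon *convergent chaos*. They measured it by the smallest finite-time Lyapunov exponent (FTLE) among $M$ trajectories in the same flow. Their main theoretical result is

$$\lambda-z_{\min}\sim f(M)/\sqrt t. \tag{1}$$

Their argument treats the trajectories as independent. It gives $f(M)\approx\sigma\sqrt{2\ln M}$, where $\sigma^2/t$ is the variance of a single FTLE, and a Gumbel distribution with variance proportional to $1/(t\ln M)$. The simulations in [1] disagreed with this prefactor. Agreement was restored by fitting an effective number of trajectories, which appeared to obey $M_{\rm eff}\propto M^\Gamma$. The effect was attributed to clustering, but no theory of $\Gamma$ was given.

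This paper derives the law of $z_{\min}$ without assuming independence. It establishes (1) with the exact $f(M)$, identifies $\Gamma$, and allows $M$ to grow at any subexponential rate. It also shows that the proposed Gumbel form is not the limiting ensemble distribution.

The problem is to locate a tail of probability $1/M$ within a single realisation of the flow. The entropy function calculated in the sequel [2] averages over realisations, so it does not give this information. Central limit theorems in a fixed realisation have long been deduced from the motion of pairs [3], and the associated splitting of the variance is discussed by Hella and Stenlund [4]. Our result for fixed $M$ belongs to this tradition. Ben Ovadia and Hafouta [5] have recently extended the pair method to local limit theorems and exponential upper bounds on tails, but these do not give the asymptotics of distant tails. Moderate deviation principles are known for classes of expanding maps and random towers [6]. Their accuracy is logarithmic, which cannot resolve the distribution of an extreme. The idea of splitting an extreme into an environmental part and a Gumbel sampling part comes from work on diffusion in random media [7].

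The new ingredient here is a sharp estimate of distant tails in a single realisation, which requires only exponential relaxation of pairs. It tolerates folds in the map and degenerate noise.

Section II defines the models and section III states the results. Section IV treats pairs of trajectories in a general setting, and section V derives the limit laws. Section VI verifies the hypotheses for the two models.

## II. Two chaotic systems

Positions lie on a circle of fixed length $L$. Let $\mathcal C$ be a smooth, even correlation function on the circle whose Fourier coefficients are all positive. The periodised Gaussian used in [1] is an example. Put $\varepsilon^2=-\mathcal C''(0)$. Angular brackets denote averages, and $G,G_0,G_1,\dots$ are independent standard normal variables.

The first model is the *correlated random walk* [8],

$$x_n=x_{n-1}+f_n(x_{n-1}),\qquad \langle f_n(x)f_k(x')\rangle=\delta_{nk}\,\mathcal C(x-x'). \tag{2}$$

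The second describes *inertial particles* [9],

$$\dot x=v,\quad \dot v=\gamma[u(x,t)-v],\qquad \langle u(x,t)u(x',t')\rangle=\delta(t-t')\,\mathcal C(x-x'). \tag{3}$$

The fields $f_n$ and $u$ are Gaussian with zero mean, and inertial particles start at rest.

The FTLE is $z=t^{-1}\ln|\partial x_t/\partial x_0|$, with $t$ an integer for (2). We choose $M$ initial positions independently and uniformly, move them all in the same field, and call the smallest FTLE $z_{\min}$. We assume throughout that $\lambda>0$.

## III. Characterising the most convergent trajectory

**Theorem.** *For each model there are constants $\sigma>0$ and $0<\Gamma<1$, given by (11) below, such that the following hold as $t\to\infty$.*

*(i) If $M$ is fixed, then in distribution, and for the first two moments,*

$$\frac{\sqrt t\,(\lambda-z_{\min})}{\sigma}\to\sqrt{1-\Gamma}\,G_0+\sqrt\Gamma\max_{1\le i\le M}G_i. \tag{4}$$

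*(ii) If $M\to\infty$ and $\ln M=o(t)$, then in probability and in mean,*

$$\frac{\lambda-z_{\min}}{\sigma\sqrt{2\Gamma\ln M/t}}\to1. \tag{5}$$

*(iii) Suppose that $M\to\infty$ and $\ln M\le t^{1-\eta}$ for some $\eta>0$. There is a centring $z_*(t,M)$, depending on the flow but not on the initial positions, such that for every real $q$,*

$${\rm Prob}\left[\sqrt{\frac{2t\ln M}{\Gamma\sigma^2}}\,(z_*-z_{\min})\le q\ \Big|\ \text{flow}\right]\to\exp(-e^{-q}) \tag{6}$$

*in probability. There are also constants $d_1=\sigma\sqrt{2\Gamma},d_2,d_3,\dots$, depending only on the model, such that for any integer $J\ge1/\eta$,*

$$\sqrt t\left[\lambda-z_{\min}-\sum_{j=1}^Jd_j\Big(\frac{\ln M}{t}\Big)^{j/2}\right]\to\sigma\sqrt{1-\Gamma}\,G \tag{7}$$

*in distribution.*

*For model (2), if the amplitude of $\mathcal C$ is lowered to the onset of chaos with its shape fixed, then $\Gamma/\lambda$ stays between two positive constants.*

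By (4), the exact prefactor for the ensemble average of (1) is

$$f(M)=\sigma\sqrt\Gamma\,\big\langle\max_{1\le i\le M}G_i\big\rangle .$$

Equation (5) is the leading-order result for $M^\Gamma$ independent trajectories, and in this sense $\ln M_{\rm eff}/\ln M\to\Gamma$.

The fluctuations are not those of $M^\Gamma$ independent trajectories. By (4), the limit of $t\,{\rm Var}(z_{\min})$ exceeds $(1-\Gamma)\sigma^2$ for every $M$, so it does not decay as $1/\ln M$.

## IV. Pairs of trajectories

We write $\mu(g)=\int g\,d\mu$ and $\mu^{(2)}=\mu\otimes\mu$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $O_P,o_P$ denote orders in probability. The constants $C,c>0$ and $r\in(0,1)$ may change from line to line.

### A. General setting

Let $(\Phi_n,a_n)$ be independent and identically distributed. Here $\Phi_n$ is a random map of a state space $E$ and $a_n$ is a random real function on $E$, both jointly measurable. Along the trajectory $y_n=\Phi_n(y_{n-1})$ starting at $y_0=y$, put

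$$S_N(y)=\sum_{n=1}^Na_n(y_{n-1}).$$

The $M$ initial points are drawn independently from a law $m$. The average conditional on the first $n$ steps of the noise is written $\langle\cdot\rangle_n$. Pairs evolve by the Markov operator

$$Pg(y,y')=\langle g(\Phi_1y,\Phi_1y')\rangle.$$

Section VI shows that in both models

$$t(\lambda-z)=S_N(y)+B(y),\qquad |t-N|\le2, \tag{8}$$

where $B$ is an end correction, and that the following hypotheses hold.

**(H1)** For some $\beta>0$ and all $y$,

$$\langle a_1(y)\rangle=0,\qquad\langle e^{\beta|a_1(y)|}\rangle\le C,\qquad\langle e^{\beta|B(y)|}\rangle_N\le C.$$

**(H2)** There are a probability measure $\Pi$ on $E^2$ and a symmetric function $V:E^2\to[1,\infty]$, integrable under $\Pi$ and $m^{(2)}$, such that

$$|P^ng-\Pi(g)|\le Cr^nV\quad\text{whenever }|g|\le V, \tag{9}$$

$$\int V(y'',y')\,m(dy'')\le CV(y,y'). \tag{10}$$

Equation (9) implies $PV\le CV$. Hölder's inequality for the measure $|P^n((y,y'),\cdot)-\Pi|$ shows that (9) also holds with $V$ replaced throughout by $V^{1/2}$ or $V^{1/4}$.

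Define the bounded functions

$$D(y,y')=\tfrac12\langle[a_1(y)-a_1(y')]^2\rangle,\qquad H(y,y')=\langle a_1(y)a_1(y')\rangle.$$

The constants in the theorem are given by

$$\sigma_q^2=\Pi(D),\qquad \sigma_c^2=\Pi(H),\qquad \sigma^2=\sigma_q^2+\sigma_c^2,\qquad \Gamma=\sigma_q^2/\sigma^2. \tag{11}$$

The total variance per step, $\sigma^2$, thus consists of a spread $\sigma_q^2$ within one realisation and a part $\sigma_c^2$ common to all trajectories. Sections IV and V use only (8), (H1), (H2) and $\sigma_q>0$.

### B. Weighted pairs

The distribution of $S_N$ in one realisation has the generating function

$$Z_N(\zeta)=m(e^{\zeta S_N}),\qquad K_N=\ln Z_N.$$

Let $\mathcal L_n\nu$ be the image under $\Phi_n$ of the measure $e^{\zeta a_n}\nu$, and put $\nu_n=\mathcal L_n\cdots\mathcal L_1m$. Then $Z_n=\nu_n(1)$.

For now let $\zeta=\theta$ be real and small, and put $\mu_n=\nu_n/Z_n$. We show that this weighting changes the statistics of pairs only by $O(\theta)$, uniformly in time.

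The measure $\mu_{n+1}$ is the image of $W\mu_n$, where $W=e^{\theta a}/\mu_n(e^{\theta a})$ and $a=a_{n+1}$. Jensen's inequality gives

$$|W(y)-1|\le\big[\,|e^{\theta a(y)}-1|+\mu_n(|e^{\theta a}-1|)\,\big]\,\mu_n(e^{-\theta a}).$$

By (H1), $\langle|W(y)-1|^4\rangle_n\le C\theta^4$, and so $\langle|W(y)W(y')-1|^2\rangle_n\le C\theta^2$. For $|g|\le V^{1/2}$, the Cauchy–Schwarz inequality and $PV\le CV$ now give

$$\big|\langle\mu_{n+1}^{(2)}(g)\rangle_n-\mu_n^{(2)}(Pg)\big|\le C|\theta|\,\mu_n^{(2)}(V^{1/2}). \tag{12}$$

Let $I_n=\langle\mu_n^{(2)}(V^{1/2})\rangle$. Apply (12) at step $k$ to $g=P^{n-k-1}V^{1/2}-\Pi(V^{1/2})$, and sum over $k<n$. The sum telescopes, giving

$$I_n\le C+C|\theta|\sum_{k<n}r^{n-k}I_k.$$

By induction, $I_n\le C$ for all $n$ and all small $\theta$.

Now let $g$ be bounded and put $h=\sum_{k\ge0}[P^kg-\Pi(g)]$. Then $|h|\le CV^{1/4}$ and $h-Ph=g-\Pi(g)$, so

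$$\sum_{n<N}\big[\mu_n^{(2)}(g)-\Pi(g)\big]=\mu_0^{(2)}(h)-\mu_N^{(2)}(h)+\sum_{n<N}\big[\mu_{n+1}^{(2)}(h)-\mu_n^{(2)}(Ph)\big].$$

Each term of the last sum is a martingale difference with variance at most $CI_{n+1}$, plus an error bounded by (12). Therefore

$$\Big\|\sum_{n<N}\mu_n^{(2)}(g)-N\,\Pi(g)\Big\|_1\le C(\sqrt N+|\theta|N). \tag{13}$$

## V. Theory for the minimum FTLE

Let $S_{\max}$ be the largest of the $M$ sampled values of $S_N$. We take $B=0$ until subsection F.

Convergence in probability holds if every subsequence has a further subsequence converging almost surely. We use this fact to treat $o_P(1)$ terms as $o(1)$ when working in a fixed realisation.

### A. Leading order

We have $K_N(\theta)=\sum_{n<N}\ln\mu_n(e^{\theta a_{n+1}})$. Taylor's theorem gives

$$\ln\mu_n(e^{\theta a})=\theta\mu_n(a)+\tfrac12\theta^2\,{\rm Var}_{\mu_n}(a)+\text{remainder}.$$

The remainder is at most $C|\theta|^3\mu_n(|a|^3e^{|\theta a|})\,\mu_n(e^{|\theta a|})$, whose mean is $O(|\theta|^3)$.

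The conditional means of $\mu_n(a)$ and ${\rm Var}_{\mu_n}(a)$ are $0$ and $\mu_n^{(2)}(D)$, and both variables have bounded moments. Summing over $n$ and using (13), we obtain

$$\big\|K_N(\theta)-\tfrac12\sigma_q^2\theta^2N\big\|_1\le C(|\theta|\sqrt N+|\theta|^3N). \tag{14}$$

Define

$$\theta_0=\sqrt{\frac{2\ln M}{\sigma_q^2N}}.$$

If $1\ll\ln M\ll N$, then (14) gives $K_N(q\theta_0)/\ln M\to q^2$ in probability for every real $q$. Along subsequences this holds almost surely for all rational $q$, and hence for all $q$ by convexity.

The Gärtner–Ellis theorem [10] states that a finite, differentiable limit of this kind yields a large deviation principle whose rate is its Legendre transform. Here the rate for $\theta_0S_N/\ln M$ at the value $2q$ is $q^2$, so

$$m\big\{S_N>q\,\sigma_q\sqrt{2N\ln M}\big\}=M^{-q^2+o(1)},\qquad q>0.$$

Given the flow, the samples are independent:

$${\rm Prob}[S_{\max}\le S\mid\text{flow}]=(1-m\{S_N>S\})^M. \tag{15}$$

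Taking $q$ on either side of 1 proves (5) in probability.

By (H1), $\langle e^{\theta_0S_{\max}}\rangle\le Me^{C\theta_0^2N}\le M^C$. The ratio in (5) therefore exceeds $q$ with probability at most $M^{C-2q}$. Its negative part is bounded in $L^2$, because $S_{\max}$ is at least the first sample. The ratio is thus uniformly integrable, and (5) holds in mean.

### B. A renewal equation

The finer results require complex $\zeta$. Let $Q\nu=\nu-\nu(1)m$. Substituting $\nu_k=Z_km+Q\nu_k$ repeatedly into $\nu_n=\mathcal L_n\nu_{n-1}$, and using $Q\nu_0=0$, gives the exact equation

$$Z_n=\sum_{l=1}^nb_{n,l}Z_{n-l},\qquad b_{n,l}=(\mathcal L_nQ\mathcal L_{n-1}\cdots Q\mathcal L_{n-l+1}m)(1). \tag{16}$$

The function $b_{n,l}(\zeta)$ is almost surely analytic for $|\zeta|<\beta$. It depends only on steps $n-l+1,\dots,n$, and $b_{n,l}(0)=\delta_{l1}$.

We claim that for every $p\ge2$ there are constants $\zeta_p>0$, $C$ and $r<1$, depending on $p$, such that

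$$\|\hat b_{n,l}\|_p\le Cr^l,\qquad \hat b_{n,l}=\sup_{0<|\zeta|\le\zeta_p}\frac{|b_{n,l}(\zeta)-\delta_{l1}|}{|\zeta|}. \tag{17}$$

*Second moment.* For bounded $g$, define

$$P_\zeta g(y,y')=\big\langle e^{\zeta a_1(y)+\bar\zeta a_1(y')}g(\Phi_1y,\Phi_1y')\big\rangle,$$

$$\mathcal Rg(y,y')=g(y,y')-m(g(\cdot,y'))-m(g(y,\cdot))+m^{(2)}(g).$$

The operator $\mathcal R$ is dual to $Q\otimes Q$. Independence of the steps gives

$$\langle|b_{n,l}|^2\rangle=m^{(2)}\big((P_\zeta\mathcal R)^{l-1}P_\zeta1\big).$$

Use the norm $\|g\|_*=\sup|g|/V^{1/2}$. By (10), $\mathcal R$ is bounded. The Cauchy–Schwarz inequality and $PV\le CV$ give $\|P_\zeta-P\|_*\le C|\zeta|$.

The function $g-\mathcal Rg$ is a sum of functions of one variable. Such sums are preserved by $P$ and annihilated by $\mathcal R$. Hence

$$(P\mathcal R)^jg=P\mathcal R\,[P^{j-1}g-\Pi(g)].$$

By (9), $\|(P\mathcal R)^j\|_*\le1/4$ for some $j$. Then $\|(P_\zeta\mathcal R)^j\|_*\le1/2$ for small $\zeta$. It follows that $\|b_{n,l}(\zeta)\|_2\le Cr^l$ on a fixed disc.

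*Higher moments.* Suppose that $\nu(1)=0$, and let $|\nu|$ be its total variation measure. Then

$$|Q\mathcal L_n\nu|(1)\le|\nu|(1)+2|\nu|\big(|e^{\zeta a_n}-1|\big).$$

Apply Minkowski's inequality conditionally at each step. For small $\zeta$ this gives

$$\|b_{n,l}(\zeta)\|_{2p}\le C(1+C|\zeta|)^l.$$

Interpolation between $L^2$ and $L^{2p}$ gives $\|b_{n,l}(\zeta)\|_p\le Cr^l$ on a sufficiently small disc $|\zeta|\le2\zeta_p$. Cauchy's formula for $(b_{n,l}-\delta_{l1})/\zeta$ now proves (17). It also bounds each Taylor coefficient of $b_{n,l}$ by $Cr^l$ in $L^p$.

### C. A disc free of zeros

The passage from a zero-free disc to sharp tail estimates is classical [11]. Equation (16) provides such a disc.

Fix $0<\delta<1/6$, and take $p=4/\delta$ in (17). By Markov's inequality, with probability $1-O(1/N)$,

$$\hat b_{n,l}\le N^{\delta/2}r^{l/2}\quad\text{for all }l\le n\le N.$$

The ratios $\rho_n=Z_n/Z_{n-1}$ obey

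$$\rho_n=b_{n,1}+\sum_{l=2}^n\frac{b_{n,l}}{\rho_{n-1}\cdots\rho_{n-l+1}}. \tag{18}$$

Let $|\zeta|\le N^{-\delta}$. On the above event, if all earlier ratios have modulus at least $r^{1/4}$, then (18) gives $|\rho_n-1|\le CN^{-\delta/2}$. For large $N$ this bound therefore holds for all $n\le N$, by induction.

Thus $K_N=\sum_n\ln\rho_n$ is analytic on the disc, and $|K_N|\le N$ there. With probability tending to one,

$$K_N(\zeta)=\sum_{j\ge1}\kappa_j\zeta^j,\qquad|\kappa_j|\le N^{1+j\delta}\ \text{ for all }j. \tag{19}$$

### D. The Taylor coefficients

We next show that for each fixed $j$ there is a constant $c_j$ with

$$\kappa_j=c_jN+O_P(\sqrt N). \tag{20}$$

Let $\ell_{k,n}$ be the power series $\ln\rho_n$ for the system restarted from $m$ at time $k<n$. Write $\ell_{k,n}^{(j)}$ for its coefficient of $\zeta^j$. Equation (18) becomes

$$e^{\ell_{k,n}}=b_{n,1}+\sum_{l=2}^{n-k}b_{n,l}\exp\Big(-\sum_{i=1}^{l-1}\ell_{k,n-i}\Big). \tag{21}$$

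We prove by induction on $j$ that, for every $p$,

$$\|\ell_{k,n}^{(j)}\|_p\le C,\qquad\|\ell_{0,n}^{(j)}-\ell_{k,n}^{(j)}\|_p\le Cr^{n-k}, \tag{22}$$

with constants depending on $j$ and $p$.

The coefficient of $\zeta^j$ on the left of (21) is $\ell_{k,n}^{(j)}$ plus a polynomial in lower coefficients. On the right, $b_{n,l}(0)=0$ for $l\ge2$. Term $l$ therefore contributes at most $Cl^j$ products, each containing one coefficient of $b_{n,l}$ and fewer than $j$ coefficients of the $\ell$'s, all of order below $j$. By Hölder's inequality its norm is at most $Cl^jr^l$. Summing over $l$ gives the first bound.

For the second bound, subtract the equations for starting times $0$ and $k$. The terms with $l>(n-k)/2$ are exponentially small in $n-k$, by the estimate just given. In the remaining terms, replace the factors one at a time and use the induction hypothesis, noting that $n-i-k\ge(n-k)/2$. This proves (22).

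The law of $\ell_{k,n}$ depends only on $n-k$, so (22) with $k=1$ shows that $\langle\ell_{0,n}^{(j)}\rangle$ converges exponentially fast to a limit $c_j$. Also, $\ell_{k,n}$ is independent of $\ell_{0,k}$, so

$$|{\rm Cov}(\ell_{0,k}^{(j)},\ell_{0,n}^{(j)})|\le Cr^{n-k}.$$

Since $\kappa_j=\sum_{n\le N}\ell_{0,n}^{(j)}$, equation (20) follows.

The first two coefficients can be identified. Orthogonality of the increments gives

$$2\langle\kappa_2\rangle=\langle{\rm Var}_m(S_N)\rangle=\sum_{n<N}m^{(2)}(P^nD),$$

so $c_2=\sigma_q^2/2$.

The coefficient $\kappa_1=m(S_N)$ is a martingale whose increments have bounded fourth moments. Their conditional variances are $\mu_n^{(2)}(H)$, taken at $\theta=0$. By (13), the average of these variances tends to $\sigma_c^2$ in probability. These are sufficient conditions for the martingale central limit theorem [12], so

$$\kappa_1/\sqrt N\to\sigma_cG\quad\text{in distribution}. \tag{23}$$

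### E. The limit laws

*Fixed $M$.* By (19) and (20),

$$K_N(i\omega/\sqrt N)=i\omega\kappa_1/\sqrt N-\tfrac12\sigma_q^2\omega^2+o_P(1).$$

The joint characteristic function of the $M$ values of $S_N/\sqrt N$ is $\langle\prod_kZ_N(i\omega_k/\sqrt N)\rangle$. By (23) and bounded convergence, it tends to

$$\exp\Big[-\tfrac12\sigma_c^2\Big(\sum_k\omega_k\Big)^2-\tfrac12\sigma_q^2\sum_k\omega_k^2\Big].$$

This proves (4) in distribution. The first two moments converge because the martingale $S_N$ satisfies $\|S_N\|_4\le C\sqrt N$.

*The Gumbel law.* Under the assumptions of (iii), choose $\delta\le\eta/4$, so that $\theta_0=O(N^{-2\delta})$. Let

$$\Psi(\zeta)=\sum_{j=2}^{J'}c_j\zeta^j,$$

where $J'>J$ is large and fixed. Use (20) for orders up to $J'$, and (19) for the higher orders. For every fixed $A$,

$$K_N(\zeta)=\kappa_1\zeta+N\Psi(\zeta)+\mathcal E(\zeta),\qquad\sup_{|\zeta|\le A\theta_0}|\mathcal E''|=O_P(\sqrt N), \tag{24}$$

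with $\mathcal E(0)=\mathcal E'(0)=0$. In particular, $K_N''=\sigma_q^2N[1+o_P(1)]$ uniformly on this disc.

Define $\theta\in[\theta_0/2,2\theta_0]$ by

$$\theta K_N'(\theta)-K_N(\theta)+\ln\big(\theta\sigma_q\sqrt{2\pi N}\big)=\ln M. \tag{25}$$

The left side increases with $\theta$, and equals $[q^2+o_P(1)]\ln M$ at $\theta=q\theta_0$. With probability tending to one there is therefore a unique solution, and $\theta/\theta_0\to1$.

Put $S_*=K_N'(\theta)$, or $S_*=0$ if there is no solution, and let

$$z_*=\lambda-S_*/t,\qquad Y=\theta(S_N-S_*),\qquad\tau=\theta\sigma_q\sqrt N.$$

Note that $\tau\to\infty$. Under the probability measure $e^{\theta S_N-K_N(\theta)}m$, the characteristic function of $Y$ is

$$e^{K_N(\theta+i\omega\theta)-K_N(\theta)-i\omega\theta K_N'(\theta)}=e^{-\tau^2\omega^2[1+o(1)]/2},$$

uniformly for bounded $\omega$. Let $\Lambda_N$ be $\tau\sqrt{2\pi}$ times this law of $Y$.

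Let $F$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and the substitution $\omega\mapsto\omega/\tau$ give $\Lambda_N(F)\to\int F$. Convergence for all such $F$ implies convergence to Lebesgue measure on bounded intervals [13].

The same calculation bounds $\Lambda_N(F)$ uniformly over translates of $F$. Choosing $F\ge1_{[0,1]}$ shows that $\Lambda_N$ is uniformly bounded on unit intervals.

We now undo the weighting. By (25),

$$M\,m\{Y\in dq\}=e^{-q}\Lambda_N(dq). \tag{26}$$

Hence $M\,m\{Y>q\}\to e^{-q}$. Together with (15) and $\theta/\theta_0\to1$, this proves (6).

*The Gaussian law.* Put $\alpha=\sqrt{\ln M/N}$. The term $\kappa_1$ cancels from (25), so (24) gives

$$\theta\Psi'(\theta)-\Psi(\theta)=\alpha^2+O_P\Big(\frac{\theta_0^2}{\sqrt N}+\frac{\ln\ln M}{N}\Big).$$

Since $c_2>0$, the equation without the error term has a solution $\bar\theta(\alpha)=\alpha/\sqrt{c_2}+\cdots$ which is analytic at $\alpha=0$. The derivative of the left side is of order $\theta_0$, so

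$$\theta-\bar\theta(\alpha)=O_P\Big(\frac{\theta_0}{\sqrt N}+\frac{\ln\ln M}{\sqrt{N\ln M}}\Big)=o_P(N^{-1/2}).$$

By (6), $S_{\max}-S_*=O_P(1/\theta_0)=o_P(\sqrt N)$. Using (24) once more,

$$S_{\max}=\kappa_1+N\Psi'(\bar\theta(\alpha))+o_P(\sqrt N).$$

Define $d_j$ by $\Psi'(\bar\theta(\alpha))=\sum_jd_j\alpha^j$. For $j<J'$, the coefficient $d_j$ depends only on $c_2,\dots,c_{j+1}$. The first two are $d_1=2\sqrt{c_2}=\sigma\sqrt{2\Gamma}$ and $d_2=c_3/c_2$.

The terms beyond order $J\ge1/\eta$ contribute $O(N\alpha^{J+1})=o(\sqrt N)$. Equation (23) now proves (7). Replacing $N$ by $t$ affects none of these limits.

### F. The end correction

By (H1), the largest $|B|$ in the sample has mean $O(1+\ln M)$, and it has bounded moments when $M$ is fixed. It is therefore negligible in (i) and (ii).

For (iii), we show that $\max(Y+\theta B)-\max Y\to0$ in probability. The value of $B$ at the sample maximising $S_N$ is $O_P(1)$, which gives the lower bound.

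For the upper bound, fix $q<q'$ and condition on the first $N$ steps. By (26) and (H1), the expected number of samples with $Y\le q$ and $Y+\theta B>q'$ is at most

$$C\int_{-\infty}^qe^{-\beta(q'-Y)/\theta}\,e^{-Y}\Lambda_N(dY).$$

This tends to zero, because $\theta\to0$ and $\Lambda_N$ is bounded on unit intervals. Since $\max Y$ is bounded in probability, a finite grid of values of $q$ gives the upper bound. Thus (6) and (7) are unchanged.

## VI. Applications

To verify (9) we use Harris' theorem in the following form [14]. Suppose that $PV\le rV+C$, and that on each set $\{V\le A\}$ the transition probabilities dominate a common nonzero measure. Then there is a unique stationary law $\Pi$, it satisfies $\Pi(V)<\infty$, and (9) holds. Following Baxendale and Stroock [15], we build $V$ from a negative power of the separation.

To prove $\Gamma<1$ we use the identity

$$\lim_{k\to\infty}\big\langle[m(S_{k+n}-S_k)]^2\big\rangle=\lim_{k\to\infty}\sum_{i=k}^{k+n-1}m^{(2)}(P^iH)=n\sigma_c^2. \tag{27}$$

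We also use the fact that a centred Gaussian measure on a separable Banach space gives positive probability to every ball about zero.

### A. The correlated random walk

Take $N=t$, $B=0$ and $a_n(x)=\lambda-\ln|1+f_n'(x)|$, where $\lambda=\langle\ln|1+\varepsilon G|\rangle$. Exact hits of a fold have probability zero. Hypothesis (H1) holds with $\beta=1/2$.

Let $\Delta\in(0,L/2]$ be the distance between two points. The next distance $\Delta'$ is obtained by reducing, on the circle, the quantity

$$\Delta+w(\Delta)G,\qquad w(\Delta)=\sqrt{2[\mathcal C(0)-\mathcal C(\Delta)]}=\varepsilon\Delta+O(\Delta^3). \tag{28}$$

Since $\lambda>0$, there is $s\in(0,1)$ with $\langle|1+\varepsilon G|^{-s}\rangle<1$. This average is the limit of $\langle(\Delta'/\Delta)^{-s}\rangle$ as $\Delta\to0$, because wrapping round the circle involves only a Gaussian tail. For $\Delta$ bounded away from zero, $\Delta'$ has a bounded density. Hence $V=1+\Delta^{-s}$ satisfies $PV\le rV+C$, and (10) holds because $s<1$.

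For distinct points, the pair has a positive, continuous transition density. The sets $\{V\le A\}$ are compact and avoid the diagonal, so Harris' theorem gives (H2).

For $x\ne x'$ the Gaussian vector $(f_1'(x),f_1'(x'))$ is nondegenerate. Thus $D>0$ off the diagonal, and $\sigma_q>0$.

With some probability $p_0>0$, we have $\sup|f_{k+1}'|\le e^{\lambda/2}-1$. Then $a_{k+1}\ge\lambda/2$ everywhere, and (27) gives $\sigma_c^2\ge p_0\lambda^2/4$. Therefore $0<\Gamma<1$.

Explicitly,

$$\Gamma=\frac{1}{2\,{\rm Var}\ln|1+\varepsilon G|}\int\Pi(d\Delta)\left\langle\ln^2\left|\frac{1+f_1'(\Delta)}{1+f_1'(0)}\right|\right\rangle, \tag{29}$$

where $\Pi(d\Delta)$ is the stationary law of the scalar chain (28).

### B. Inertial particles

*Tangent motion.* Write $u\,dt=U(x,dt)$. Equations (3) generate a smooth stochastic flow [16]. Write a tangent vector as $(\delta x,\delta v)=R(\cos\phi,\sin\phi)$, with $\phi$ taken modulo $\pi$. Then

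$$d\phi=-(\sin^2\phi+\gamma\sin\phi\cos\phi)\,dt+\gamma\varepsilon\cos^2\phi\circ d\mathcal W,$$

$$d\ln R=(\sin\phi\cos\phi-\gamma\sin^2\phi)\,dt+\gamma\varepsilon\sin\phi\cos\phi\circ d\mathcal W,$$

where $\mathcal W=\varepsilon^{-1}\int\partial_xU(x_t,dt)$ is a Brownian motion. We take $y=(x,v,\phi)$ and let $\Phi_n$ be the evolution over unit time. Initially $v=\phi=0$ and $R=1$.

We use two standard facts [17]. First, a diffusion has a smooth transition density if its noise fields and their iterated brackets with one another and with the drift span the tangent space (Hörmander's theorem). This remains true when the diffusion is killed on leaving an open set. Second, a diffusion stays with positive probability in any tube around a path obtained by replacing the noise with a smooth control (the support theorem).

The noise in $\phi$ vanishes only at $\pi/2$. It vanishes there to second order, while the drift equals $-1$. Hence $\phi$ has a smooth transition density, which is bounded for times in $[1,2]$.

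Every angle can be steered to $0$ in any prescribed time. Compactness of the circle then gives a common lower bound on the transition probabilities, so $\phi$ relaxes exponentially and uniformly. The Poisson equation for the Itô drift of $\ln R$ therefore has a bounded solution $\chi$, which is smooth by hypoellipticity. Thus

$$d[\ln R+\chi(\phi)]=\lambda\,dt+\psi(\phi)\,d\mathcal W$$

for a bounded function $\psi$.

Put $a_n=-\int_{n-1}^n\psi\,d\mathcal W$ and $N=\lfloor t\rfloor-1$. Then (8) holds with

$$B=\lambda(t-N)-\ln(R_t/R_N)-\ln|\cos\phi_t|+\chi(\phi_N)-\chi(0).$$

The density bound gives $\langle|\cos\phi_t|^{-1/2}\rangle_N\le C$. The other terms, and $a_n$, have exponential moments of every order. So (H1) holds with $\beta=1/4$.

*Separation of pairs.* Put

$$\Delta^2=(L/\pi)^2\sin^2[\pi(x-x')/L]+(v-v')^2.$$

The noise in $v-v'$ has amplitude $\gamma w(x-x')\le C\Delta$. By Itô's formula, $\ln\Delta$ has bounded drift and diffusion coefficients. For fixed $T$, the variable $X=\ln(\Delta_T/\Delta_0)$ thus has exponential moments bounded uniformly in the initial pair.

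As $\Delta_0\to0$, Gronwall's inequality shows that the separation divided by $\Delta_0$ approaches a solution of the tangent equation, uniformly in the initial direction. Since

$$\langle\ln(R_T/R_0)\rangle\ge\lambda T-2\sup|\chi|,$$

we can choose an integer $T$ such that $\langle X\rangle\ge1$ for all small $\Delta_0$. For these pairs, and small $s>0$,

$$\langle e^{-sX}\rangle\le1-s+Cs^2<1.$$

For the remaining pairs, $\langle\Delta_T^{-s}\rangle\le C$. Each velocity is an Ornstein–Uhlenbeck process, so

$$V=1+v^2+v'^2+\Delta^{-s}$$

satisfies $P^TV\le rV+C$ and $PV\le CV$. It also satisfies (10).

*Lower bound on transitions.* Consider the open set

$$\mathcal O=\{x\ne x',\ \cos\phi\cos\phi'\ne0\}.$$

The values of $u$ and $\partial_xu$ at two distinct points have a nondegenerate covariance. In $\mathcal O$ the noise therefore spans the directions $v,v',\phi,\phi'$, and brackets with the drift supply $x,x'$. By Hörmander's theorem, the killed transition density at time $1/2$ is bounded below on some product $\mathcal O_1\times\mathcal O_2$ of nonempty open sets.

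Every smooth path in $\mathcal O$ with $\dot x=v$ and $\dot x'=v'$ is a controlled path. Such paths join any two points of $\mathcal O$ in any given time. Moreover, every pair with $\Delta>0$ lies in $\mathcal O$ with positive probability after a short time, because $x=x'$ implies $v\ne v'$ and the angles have densities.

The probability of being in $\mathcal O_1$ at time $1/2$ is therefore positive. It is lower semicontinuous in the initial pair, so it is bounded below on the compact sets $\{V\le A\}$. This gives the required common lower bound for $P$, and hence for $P^T$. Harris' theorem for $P^T$, together with $PV\le CV$, proves (H2).

*Positivity of $\sigma_c$.* Let $F(x,v)=v_1-e^{-\gamma}v$, where $v_1$ is the velocity after unit time. The fourth moments of $F$ and of its first derivatives are bounded uniformly in $(x,v)$. Applying Sobolev's inequality on unit strips in $v$ gives

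$$\Big\langle\sup_{x,\,|v|\le A}|F|^4\Big\rangle\le C(1+A).$$

Let $v_k^*$ be the largest speed at time $k$ over all initial positions. Then

$$\langle v_{k+1}^*\rangle\le e^{-\gamma}\langle v_k^*\rangle+C(1+\langle v_k^*\rangle)^{1/4}.$$

These means are bounded. So there is an $A$ such that $v_k^*\le A$ with probability at least $1/2$, for every $k$.

Put $\tilde U=U(\cdot,t)-U(\cdot,k)$ and $\tilde v=v-\gamma\tilde U(x,t)$. Equations (3) become the ordinary differential equations

$$\dot x=v,\qquad \dot{\tilde v}=-\gamma(1+\partial_x\tilde U)\,v,\qquad v=\tilde v+\gamma\tilde U.$$

Their solutions and tangent vectors depend continuously on $\tilde U\in C([k,k+n];C^2)$, uniformly for initial speeds at most $A$.

When $\tilde U=0$, we have $R_{k+n}/R_k\le1+1/\gamma$. Hence $S_{k+n}-S_k\ge2$ for a sufficiently large fixed $n$. If $v_k^*\le A$ and $\tilde U$ lies in a small ball about zero, then $S_{k+n}-S_k\ge1$ on every trajectory. This ball has a probability $p_0>0$, independently of the past and of $k$. By (27), $n\sigma_c^2\ge p_0/2$.

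*Positivity of $\sigma_q$.* Let $\varrho=\mathcal C''(x-x')/\mathcal C''(0)$. Itô's isometry gives

$$2D\ge\Big\langle\int_0^1(1-|\varrho|)\,[\psi(\phi)^2+\psi(\phi')^2]\,dt\Big\rangle.$$

We have $|\varrho|<1$ except at the isolated times when $x=x'$. If $\sigma_q=0$, then $\langle a_1(y)^2\rangle=\langle a_1(y')^2\rangle=0$ for $\Pi$-almost every pair. This contradicts $\sigma_c>0$. Hence $0<\Gamma<1$ for this model too.

### C. The onset of chaos

We return to the map and vary $\varepsilon$, keeping $\mathcal C/\varepsilon^2$ fixed. The symbol $\asymp$ means that a ratio stays between positive constants as $\varepsilon$ decreases to its critical value $\varepsilon_c$.

Put $\lambda(e)=\langle\ln|1+eG|\rangle$. Differentiation gives $e\lambda'(e)=F'(1/e)$, where

$$F(q)=\exp(-q^2/2)\int_0^q\exp(u^2/2)\,du$$

is a rescaled Dawson function. It has a single critical point on $q>0$, which is a maximum. So $\lambda(e)$ first decreases from zero and then increases, crossing zero with positive slope at $\varepsilon_c$.

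Let $e(\Delta)=w(\Delta)/\Delta$. The Fourier series of $\mathcal C$ shows that $e(\Delta)\ge c$ and $\varepsilon-e(\Delta)\asymp\Delta^2$. Wrapping round the circle lowers $\langle\ln\Delta'\rangle$ by an amount between $0$ and $C\Delta^2$. Therefore

$$\lambda(\varepsilon)-\langle\ln(\Delta'/\Delta)\rangle\asymp\Delta^2.$$

The function $\ln\Delta$ is $\Pi$-integrable, so its mean increment under $\Pi$ is zero. Thus $\Pi(\Delta^2)\asymp\lambda$.

The strict form of Jensen's inequality gives $\langle|1+\varepsilon_cG|^{1/2}\rangle>1$. Consequently

$$\langle\Delta'^{1/2}\rangle\ge(1+c)\Delta^{1/2}-C\Delta^2.$$

Stationarity then gives $\Pi(\Delta^{1/2})\le C\,\Pi(\Delta^2)$.

It remains to show that

$$c\Delta^2\le D\le C\Delta^{1/2}.$$

Put $X=1+f_1'(0)$ and $X'=1+f_1'(\Delta)$. The difference $X-X'$ has standard deviation of order $\Delta$, and is independent of $X+X'$. Restricting the average to $X,X'\in[1,2]$ gives the lower bound. The upper bound follows from

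$$\ln^2|X/X'|\le C\,|X-X'|^{1/2}\big(|X|^{-1/2}+|X'|^{-1/2}\big)$$

and Hölder's inequality with exponents $3$ and $3/2$.

Hence $\sigma_q^2=\Pi(D)\asymp\lambda$. Since $\sigma^2$ has a positive limit at $\varepsilon_c$, we obtain $\Gamma\asymp\lambda$. This completes the proof of the theorem.

## VII. Discussion

Trajectories in a common flow on a finite domain never become independent. A fraction $1-\Gamma$ of the variance of their stretching is shared by all of them, and adding trajectories explores only the remaining fraction $\Gamma$. This explains why an effective number $M^\Gamma$ describes the location of the minimum FTLE. The shared part dominates its fluctuations, which is why the ensemble law is Gaussian. Near the onset of chaos in the map, the independent-trajectory theory overestimates $f(M)$ by a factor of order $\lambda^{-1/2}$.

The results are long-time limits at fixed $L$. The value $\Gamma\approx0.30$ in [1] came from a two-parameter fit at finite time and need not equal the limit (29), which we have not evaluated numerically. The leading law (5) covers every subexponential $M$ tending to infinity, whereas (6) and (7) are proved for $\ln M\le t^{1-\eta}$. Exponentially large samples, and the perpetually converging trajectories proposed in [1], are not treated.

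Sections IV and V make no reference to dimension. They apply to any random system satisfying (H1) and (H2) with $\sigma_q>0$.
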